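\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}
\title{\bf Optimal Energy-Momentum Estimates\\ for the Dirac Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Habib bounded the squared Dirac eigenvalues of a compact spin manifold by the infimum of $\frac14\mathrm{Scal}+|T^\Psi|^2+|Q^\Psi|^2$, where $T^\Psi$ is the energy-momentum tensor of an eigenspinor and $Q^\Psi$ is its skew-symmetric companion. We replace this infimum by the bottom of the spectrum of a Schr\"odinger operator. The new bound has optimal coefficients and gives every eigenvalue exactly in dimensions $3$ and $7$. It belongs to a sharp family, depending on the parity of the dimension, whose other end is the conformal estimate of Hijazi and Friedrich--Kim. We show that $Q^\Psi$ cannot be added to the conformal estimate, whereas a corrected skew-symmetric tensor can. Finally, we prove an energy-momentum estimate on almost K\"ahler manifolds. It yields Kirchberg's inequality without integrability when the complex dimension is odd or equal to $2$, and equality forces the metric to be K\"ahler.
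\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a compact connected spin manifold without boundary, with scalar curvature $S$ and Dirac operator $D$. Friedrich's inequality \cite{F} says that the eigenvalues of $D$ satisfy $\lambda^2\geq\frac{n}{4(n-1)}\inf_M S$. For $n\geq3$, O. Hijazi \cite{H86} replaced $\inf_M S$ by the first eigenvalue $\mu_1$ of the Yamabe operator $4\frac{n-1}{n-2}\Delta+S$, where $\Delta=d^*d$.

Both bounds can be refined by means of the eigenspinor. On the open set $M_\Psi$ where a spinor field $\Psi$ does not vanish, put
\begin{equation}\label{E}
E^\Psi(X,Y)=\frac{\langle Y\cdot\nabla_X\Psi,\Psi\rangle}{|\Psi|^2},
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian product. The symmetric part $T^\Psi$ of $E^\Psi$ is the {\it energy-momentum tensor}, and the skew-symmetric part is denoted by $Q^\Psi$. When $D\Psi=\lambda\Psi$, Hijazi \cite{H95} obtained $\lambda^2\geq\frac{\mu_1}4+\inf|T^\Psi|^2$. Th. Friedrich and E.C. Kim \cite[Cor. 3.5]{FK} sharpened this to
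\begin{equation}\label{FK}
\lambda^2\geq\inf_{M_\Psi}\Big(\frac S4+|T^\Psi|^2+\frac{n-1}{n-2}\,\frac{\Delta u}{u}\Big)
\quad\text{for every positive function $u$.}
\end{equation}
The tensor $Q^\Psi$ was introduced by G. Habib \cite[Thm. 1.1]{Ha}, who proved that
\begin{equation}\label{Hab}
\lambda^2\geq\inf_{M_\Psi}\Big(\frac S4+|T^\Psi|^2+|Q^\Psi|^2\Big)
\end{equation}
when $D^2\Psi=\lambda^2\Psi$. Equality requires $\nabla_X\Psi=-E^\Psi(X)\cdot\Psi$, so that $|\Psi|$ must be constant. R. Nakad \cite{N} carried \eqref{Hab} and Hijazi's estimate over to $\mathrm{Spin}^c$ manifolds, and M. Eddaoudi \cite{Ed} has recently refined Hijazi's inequality for metrics that are critical for $\lambda^2/\mu_1$. The conformal estimates in these works involve only the symmetric tensor.

Our first aim is to find the best inequalities containing \eqref{FK} and \eqref{Hab}. For $a\geq0$ and a continuous function $V$ on $M_\Psi$ that is bounded from below, set
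$$\Lambda_a(V)=\inf\Big\{\int_M\big(a|dv|^2+Vv^2\big)\ :\ v\in C_c^\infty(M_\Psi),\ \int_Mv^2=1\Big\}.$$
This is the bottom of the Dirichlet spectrum of $a\Delta+V$ on $M_\Psi$. It is non-decreasing in $a$ and in $V$, and $\Lambda_0(V)=\inf V$. If $a>0$, then $\Lambda_a(V)>\inf V$ unless $V$ is constant. Under the hypotheses of Habib's theorem we have:

\begin{thm}\label{A}
Let $(M^n,g)$ be a compact spin manifold and let $\Psi$ be an eigenspinor of $D^2$ with eigenvalue $\lambda^2$. Then
\begin{equation}\label{main}
\lambda^2\geq\Lambda_1\Big(\frac S4+|T^\Psi|^2+|Q^\Psi|^2\Big).
\end{equation}
Equality holds if and only if $\psi=\Psi/|\Psi|$ satisfies $\nabla_X\psi=-E^\Psi(X)\cdot\psi$ on $M_\Psi$. In each dimension $n\geq3$, none of the coefficients of $\Delta$, $|T^\Psi|^2$ and $|Q^\Psi|^2$ can be increased.
\end{thm}

The limiting case no longer restricts the length of $\Psi$. In fact \eqref{main} is an equality for every eigenspinor in dimension $3$, and for every real eigenspinor in dimension $7$ (see Proposition \ref{low}).

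For eigenspinors of $D$, part of $|Q^\Psi|^2$ can be exchanged for a larger coefficient of the Laplacian. We determine the exact rate of exchange.

\begin{thm}\label{B}
Let $n\geq3$, $a,b\geq0$ and $0\leq c\leq1$. The inequality
\begin{equation}\label{family}
\lambda^2\geq\Lambda_a\Big(\frac S4+b\,|T^\Psi|^2+c\,|Q^\Psi|^2\Big)
\end{equation}
holds for all non-zero solutions of $D\Psi=\lambda\Psi$ on all compact spin $n$-manifolds if and only if $b\leq1$ and
$$a\leq a_n(c):=\begin{cases}\dfrac{n-1}{n-2+c}&\text{for $n$ odd,}\\[3mm]\dfrac{n-1-c}{n-2}&\text{for $n$ even.}\end{cases}$$
If $n\geq5$ and $c>1$, then \eqref{family} fails for every choice of $a,b\geq0$.
\end{thm}

The triples $(a,b,c)=(0,1,1)$ and $(1,1,1)$ give \eqref{Hab} and \eqref{main}, while $(\frac{n-1}{n-2},1,0)$ is essentially \eqref{FK}. In particular, no positive multiple of $|Q^\Psi|^2$ is compatible with the Yamabe coefficient. Even the inequality $\lambda^2\geq\frac{\mu_1}4+\inf(|T^\Psi|^2+|Q^\Psi|^2)$ is false in every dimension $n\geq3$ (see Example 2). The tensor suited to the conformal estimate is
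\begin{equation}\label{Qhat}
\widehat Q^\Psi(X,Y)=Q^\Psi(X,Y)+\frac{\langle X\cdot Y\cdot d\log|\Psi|\cdot\Psi,\Psi\rangle}{(n-1)|\Psi|^2},
\end{equation}
which is also skew-symmetric.

\begin{thm}\label{C}
Let $(M^n,g)$ be a compact spin manifold with $n\geq3$, and let $\Psi$ be an eigenspinor of $D$ with eigenvalue $\lambda$. Then
\begin{equation}\label{conf}
\lambda^2\geq\Lambda_{\frac{n-1}{n-2}}\Big(\frac S4+|T^\Psi|^2+|\widehat Q^\Psi|^2\Big)
\geq\frac{\mu_1}4+\inf_{M_\Psi}\big(|T^\Psi|^2+|\widehat Q^\Psi|^2\big).
\end{equation}
The first inequality is an equality if and only if Equation \eqref{confeq} below holds.
\end{thm}

Examples 1 and 3 contain manifolds on which \eqref{family}, respectively \eqref{conf}, is attained by the first eigenvalue while \eqref{FK} and \eqref{Hab} are both strict.

Our second aim is an improvement that remains when the terms depending on $\Psi$ are dropped. If $D\Psi=\lambda\Psi$, then $\tr\,T^\Psi=\lambda$ and \eqref{Hab} can be written as
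$$\lambda^2\geq\frac n{n-1}\inf_{M_\Psi}\Big(\frac S4+\Big|T^\Psi-\frac\lambda ng\Big|^2+|Q^\Psi|^2\Big).$$
The two tensors here are obtained by replacing $\nabla_X$ in \eqref{E} with the twistor operator $\nabla_X+\frac1nX\cdot D$. On K\"ahler manifolds of dimension $n=2m$ with $S>0$, K.-D. Kirchberg \cite{K86,K90} raised Friedrich's factor $\frac n{n-1}$ to $\frac{m+1}m$ for $m$ odd and to $\frac m{m-1}$ for $m$ even. A K\"ahler refinement involving $T^\Psi$ and $Q^\Psi$ is mentioned at the end of \cite[Sec. 2]{Ha}.

We only assume that $(M,g,J)$ is {\it almost K\"ahler}: $J$ is an orthogonal almost complex structure and $\Omega=g(J\cdot,\cdot)$ is closed. Let $T_J^\Psi$ and $Q_J^\Psi$ be the symmetric and skew-symmetric parts of \eqref{E} when $\nabla$ is replaced with the K\"ahlerian twistor operator (see Equation \eqref{P}).

\begin{thm}\label{D}
Let $(M^{2m},g,J)$ be a compact almost K\"ahler spin manifold. Let $\lambda$ be an eigenvalue of $D$ of least absolute value, with eigenspinor $\Psi$. Then
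\begin{equation}\label{AK}
\lambda^2\geq\frac{m+1}m\inf_{M_\Psi}\Big(\frac S4+|T_J^\Psi|^2+|Q_J^\Psi|^2\Big).
\end{equation}
Moreover, if $S_0=\min_MS$ is positive, then
\begin{equation}\label{Kir}
\lambda^2\geq\begin{cases}\dfrac{m+1}{4m}\,S_0&\text{for $m$ odd,}\\[3mm]
\dfrac{m^2+2m-2}{4(m^2+m-3)}\,S_0&\text{for $m$ even.}\end{cases}
\end{equation}
If $m$ is odd or $m=2$, then \eqref{Kir} is sharp, and equality implies that $(M,g,J)$ is K\"ahler.
\end{thm}

For $m$ odd and for $m=2$ these are Kirchberg's constants. For even $m\geq4$ our constant lies strictly between Friedrich's and Kirchberg's, and we do not know the optimal one. The closest earlier result we know is due to A. Moroianu and L. Ornea \cite{MO}, who extended an estimate for manifolds with a parallel $1$-form to those with a harmonic $1$-form of constant length. We borrow from them the idea of applying Rayleigh's inequality to a spinor built from the first eigenspinor.

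\section{The estimate}\label{s2}

In this section we prove Inequality \eqref{main} by means of a lemma that will serve for Theorems \ref{B} and \ref{C} as well. We identify vectors with $1$-forms and $2$-tensors with endomorphisms. Our conventions are $X\cdot X=-|X|^2$ and $|E|^2=\sum_{i,j}E(e_i,e_j)^2$, where $\{e_i\}$ is a local orthonormal frame. On $M_\Psi$ we write
$$f=|\Psi|,\qquad\psi=\Psi/f,\qquad\theta=d\log f,$$
and we omit the superscript $\Psi$ from the tensors. The spinors $\psi,e_1\cdot\psi,\dots,e_n\cdot\psi$ are orthonormal, and $E(X,Y)=-\langle\nabla_X\psi,Y\cdot\psi\rangle$. Therefore
\begin{equation}\label{N}
\nabla_X\psi=-E(X)\cdot\psi+N_X,\qquad|\nabla\psi|^2=|T|^2+|Q|^2+|N|^2,
\end{equation}
where $N_X$ is orthogonal to $\psi$ and to $TM\cdot\psi$.

For a positive smooth function $u$ on $M_\Psi$ and $v\in C_c^\infty(M_\Psi)$, integration by parts gives the classical identity
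\begin{equation}\label{barta}
\int_M\big(a|dv|^2+Vv^2\big)=\int_M\Big(V+a\frac{\Delta u}u\Big)v^2+a\int_Mu^2\,|d(v/u)|^2.
\end{equation}
Thus $\Lambda_a(V)\geq\inf(V+a\Delta u/u)$, which shows that \eqref{conf} implies \eqref{FK}.

The next lemma follows the way in which D. Calderbank, P. Gauduchon and M. Herzlich \cite{CGH} derive Hijazi's inequality from a refined Kato inequality.

\begin{lem}\label{ground}
Let $\Psi$ be an eigenspinor of $D^2$ with eigenvalue $\lambda^2$. Let $\kappa<1$ and let $W\geq0$ be a continuous function on $M_\Psi$ such that
$$R:=|\nabla\psi|^2-\kappa|\theta|^2-W\geq0.$$
Then $\lambda^2\geq\Lambda_a(\frac S4+W)$ for $a=\frac1{1-\kappa}$, with equality if and only if $R=0$.
\end{lem}
{\bf Proof.} We have $|\nabla\Psi|^2=|df|^2+f^2|\nabla\psi|^2$. The Schr\"odinger--Lichnerowicz formula $D^2=\nabla^*\nabla+\frac S4$ then gives
$$\Big(\lambda^2-\frac S4\Big)f^2=\frac12\Delta(f^2)+|\nabla\Psi|^2=f\Delta f+f^2|\nabla\psi|^2.$$
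Put $u=f^{1-\kappa}$ and $V=\frac S4+W$. Since $a\Delta u/u=\Delta f/f+\kappa|\theta|^2$, we get
\begin{equation}\label{u}
a\Delta u+(V+R)u=\lambda^2u\quad\text{on }M_\Psi.
\end{equation}
The function $u$ is continuous on $M$ and vanishes outside $M_\Psi$. So for $\varepsilon>0$, the function $u_\varepsilon=\max(u-\varepsilon,0)$ is Lipschitz with compact support in $M_\Psi$, and may be used as a test function for $\Lambda_a(V)$. Choose a constant $C$ with $V+C\geq0$. We multiply \eqref{u} by $u_\varepsilon$, integrate, and use $uu_\varepsilon\geq u_\varepsilon^2$:
\begin{align*}
(\lambda^2+C)\int_Muu_\varepsilon&=\int_M\big(a|du_\varepsilon|^2+(V+C)uu_\varepsilon+Ruu_\varepsilon\big)\\
&\geq\big(\Lambda_a(V)+C\big)\int_Mu_\varepsilon^2+\int_MRuu_\varepsilon.
\end{align*}
As $\varepsilon\to0$, monotone convergence yields $(\lambda^2-\Lambda_a(V))\int_Mu^2\geq\int_{M_\Psi}Ru^2$. This proves the inequality, and shows that equality forces $R=0$. Conversely, if $R=0$, then \eqref{barta} and \eqref{u} give $\Lambda_a(V)\geq\lambda^2$.
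\fin

\noindent{\bf Proof of Theorem \ref{A}.} Take $\kappa=0$ and $W=|T|^2+|Q|^2$ in Lemma \ref{ground}. By \eqref{N} we have $R=|N|^2$, which gives the inequality and its limiting case. The optimality of the coefficients is proved in Section \ref{s6}.
\fin

\noindent{\bf Remark.} Suppose that $\Lambda_a(V)=\inf V$ for some $a>0$. A minimizing sequence then satisfies $\int|dv_k|^2\to0$ and $\int(V-\inf V)v_k^2\to0$. By the Poincar\'e inequality on $M$, a subsequence converges almost everywhere to a non-zero constant, and Fatou's lemma shows that $V$ is constant. Hence \eqref{main} is strictly better than \eqref{Hab} whenever the function $\frac S4+|T|^2+|Q|^2$ is not constant.

\section{Case of eigenspinors of the Dirac operator}\label{s3}

We now assume that $n\geq3$ and $D\Psi=\lambda\Psi$, that is, $D\psi=\lambda\psi-\theta\cdot\psi$. This equation ties $\theta$ to $Q$ and $N$. To exploit it, we introduce the spinor-valued $1$-form
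$$\chi_X=X\cdot\theta\cdot\psi+\theta(X)\psi.$$
It vanishes for $X=\theta$ and equals $X\cdot\theta\cdot\psi$ for $X\perp\theta$. Since $\nabla_X\psi\perp\psi$, we find
\begin{equation}\label{chi}
|\chi|^2=(n-1)|\theta|^2,\qquad\langle\nabla\psi,\chi\rangle=-\langle D\psi,\theta\cdot\psi\rangle=|\theta|^2.
\end{equation}
We decompose $\chi_X=B(X)\cdot\psi+\chi_X^\perp$, with $\chi_X^\perp$ orthogonal to $TM\cdot\psi$. Then
$$B(X,Y)=\langle\chi_X,Y\cdot\psi\rangle=\langle X\cdot Y\cdot\theta\cdot\psi,\psi\rangle.$$
The tensor $B$ is skew-symmetric because $\langle\theta\cdot\psi,\psi\rangle=0$, and $\widehat Q=Q+\frac1{n-1}B$.

Let $p$ be the largest even integer not exceeding $n-1$. For $0\leq c\leq1$ put
$$\kappa_n(c)=\frac{1-c}{(n-1)(1-c)+pc}.$$
This equals $\frac{1-c}{n-1}$ for $n$ odd and $\frac{1-c}{n-1-c}$ for $n$ even. In both cases $a_n(c)=\frac1{1-\kappa_n(c)}$. For $c=0$, the following inequality is equivalent to \cite[Lemma 4.2]{FK}.

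\begin{pro}\label{kato}
For $0\leq c\leq1$ we have, on $M_\Psi$,
$$|\nabla\psi|^2\geq|T|^2+c\,|Q|^2+\kappa_n(c)\,|\theta|^2.$$
\end{pro}
{\bf Proof.} By \eqref{N}, we must show that $(1-c)|Q|^2+|N|^2\geq\kappa_n(c)|\theta|^2$. We may assume that $c<1$ and $\theta\neq0$. The endomorphism $B$ is skew-symmetric and $B(\theta)=0$, so its rank is even and at most $n-1$, hence at most $p$. As $|B(X)|\leq|\chi_X|\leq|\theta||X|$, it follows that
$$|B|^2\leq p\,|\theta|^2.$$
Since $B$ is orthogonal to $T$, the second identity in \eqref{chi} reads
$$|\theta|^2=-\langle Q,B\rangle+\langle N,\chi^\perp\rangle.$$
We apply the Cauchy--Schwarz inequality and use $|\chi^\perp|^2=(n-1)|\theta|^2-|B|^2$:
\begin{align*}
|\theta|^4&\leq\big((1-c)|Q|^2+|N|^2\big)\Big(\frac{|B|^2}{1-c}+|\chi^\perp|^2\Big)\\
&\leq\big((1-c)|Q|^2+|N|^2\big)\Big(n-1+\frac{pc}{1-c}\Big)|\theta|^2.
\end{align*}
The numerical factor in the last line is $1/\kappa_n(c)$.
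\fin

\noindent{\bf Proof of Theorem \ref{B}, sufficiency.} By Proposition \ref{kato}, Lemma \ref{ground} applies with $\kappa=\kappa_n(c)$ and $W=|T|^2+c|Q|^2$. This gives \eqref{family} for $a=a_n(c)$ and $b=1$. Smaller values follow by monotonicity.
\fin

\noindent{\bf Proof of Theorem \ref{C}.} Set $\phi=\nabla\psi-\frac1{n-1}\chi$. The orthogonal projection of $\phi_X$ onto $TM\cdot\psi$ is $-(T+\widehat Q)(X)\cdot\psi$. Together with \eqref{chi}, this gives
$$|\nabla\psi|^2-\frac{|\theta|^2}{n-1}=|\phi|^2\geq|T|^2+|\widehat Q|^2.$$
Equality holds on $M_\Psi$ if and only if, for all $X$,
\begin{equation}\label{confeq}
\nabla_X\psi=-(T+\widehat Q)(X)\cdot\psi+\frac1{n-1}\big(X\cdot\theta\cdot\psi+\theta(X)\psi\big).
\end{equation}
Lemma \ref{ground} with $\kappa=\frac1{n-1}$ now proves the first inequality in \eqref{conf} and its limiting case. The second inequality follows from the variational characterization of $\mu_1$.
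\fin

\noindent{\bf Remark.} Under the usual identification of spinor bundles, $\phi$ is the covariant derivative of $\psi$ for the metric $|\Psi|^{4/(n-1)}g$. So $\widehat Q$ is, up to a positive factor, Habib's tensor computed in that metric.

\section{Case of almost K\"ahler manifolds}\label{s4}

Let $(M^{2m},g,J)$ be a compact almost K\"ahler spin manifold. We write $(\cdot,\cdot)=\int_M\langle\cdot,\cdot\rangle$, with norm $\|\cdot\|$. The form $\Omega$ acts on spinors as $\frac12\sum_je_j\cdot Je_j$, and it splits the spinor bundle orthogonally \cite{K86}:
$$\Sigma M=\Sigma_0\oplus\dots\oplus\Sigma_m,\qquad\Omega|_{\Sigma_r}=i(2r-m).$$
We denote by $\Phi_r$ the component of degree $r$ of a spinor $\Phi$, with $\Phi_r=0$ for $r<0$ and $r>m$. The sums of the $\Sigma_r$ over even and over odd $r$ are the two half-spinor bundles, so they are parallel. The individual $\Sigma_r$ need not be parallel.

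For a vector $X$, put $X^\pm=\frac12(X\mp iJX)$. From $[\Omega,X]=2JX$ we get $[\Omega,X^\pm]=\pm2iX^\pm$. Hence Clifford multiplication by $X^\pm$ has degree $\pm1$, and its adjoint is $-X^\mp$. We have
$$D=D_++D_-,\qquad D_\pm=\sum_je_j^\pm\cdot\nabla_{e_j}.$$
The following fact is known (compare \cite{G}), and we include its short proof.

\begin{lem}\label{degree}
The operator $D_\pm$ maps $\Gamma(\Sigma_r)$ to $\Gamma(\Sigma_{r\pm1})$, and $D_-$ is the formal adjoint of $D_+$.
\end{lem}
{\bf Proof.} The form $\Omega$ is coclosed, since $*\Omega$ is a constant multiple of $\Omega^{m-1}$. Thus $\sum_je_j\cdot\nabla_{e_j}\Omega=d\Omega+d^*\Omega=0$. Each form $\nabla_{e_j}\Omega$ is $J$-anti-invariant, so it acts as $\sigma_j^++\sigma_j^-$ with $\sigma_j^\pm$ of degree $\pm2$. The four sums
$$\sum_je_j^+\cdot\sigma_j^+,\qquad\sum_je_j^-\cdot\sigma_j^+,\qquad\sum_je_j^+\cdot\sigma_j^-,\qquad\sum_je_j^-\cdot\sigma_j^-$$
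have degrees $3,1,-1,-3$ and add up to zero, so each of them vanishes. Hence $\sum_je_j^\pm\cdot\nabla_{e_j}\Omega=0$, and therefore $D_\pm(\Omega\cdot\Phi)=\Omega\cdot D_\pm\Phi\mp2iD_\pm\Phi$. This is the first assertion. The second follows by comparing degrees in $D^*=D$.
\fin

We define the K\"ahlerian twistor operator by the same formula as in the integrable case \cite{K90,H94}:
\begin{equation}\label{P}
\cP_X\Phi=\nabla_X\Phi+\sum_{r=1}^m\Big(\frac{X^-\cdot D_+\Phi_{r-1}}{2r}+\frac{X^+\cdot D_-\Phi_r}{2(m+1-r)}\Big).
\end{equation}

\begin{lem}
Every spinor field $\Phi$ satisfies
\begin{equation}\label{W}
\|D\Phi\|^2=\int_M\frac S4|\Phi|^2+\|\cP\Phi\|^2+\sum_{r=1}^m\Big(\frac{\|D_+\Phi_{r-1}\|^2}{2r}+\frac{\|D_-\Phi_r\|^2}{2(m+1-r)}\Big).
\end{equation}
\end{lem}
{\bf Proof.} For a spinor-valued $1$-form $\eta$, let $\rho_\pm\eta=\sum_je_j^\pm\cdot\eta_{e_j}$. Then $\rho_\pm\nabla\Phi=D_\pm\Phi$ and $(\rho_\pm^*\varphi)_X=-X^\mp\cdot\varphi$. The Clifford relations give
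$$\rho_+\rho_-^*=-\sum_je_j^+\cdot e_j^+=0,\qquad\rho_\pm\rho_\pm^*=-\sum_je_j^\pm\cdot e_j^\mp=m\mp i\Omega.$$
So the images of $\rho_+^*$ and $\rho_-^*$ are orthogonal, $\rho_+\rho_+^*=2r$ on $\Sigma_r$, and $\rho_-\rho_-^*=2(m+1-r)$ on $\Sigma_{r-1}$. By Lemma \ref{degree}, the projections of $\nabla\Phi$ onto these two images are
$$\sum_{r=1}^m\frac{\rho_+^*D_+\Phi_{r-1}}{2r}\qquad\text{and}\qquad\sum_{r=1}^m\frac{\rho_-^*D_-\Phi_r}{2(m+1-r)},$$
and the remainder is $\cP\Phi$. We take squared norms, integrate, and apply the Schr\"odinger--Lichnerowicz formula.
\fin

In the K\"ahler case, one continues by using $D_\pm^2=0$ to choose an eigenspinor of $D^2$ of pure degree. This is not available here. The next proposition takes its place, and it is the only point at which the minimality of $|\lambda|$ is needed.

\begin{pro}\label{key}
Let $D\Psi=\lambda\Psi$, with $\|\Psi\|=1$ and $|\lambda|$ minimal. For $1\leq r\leq m$ put
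$$x_r=\|D_+\Psi_{r-1}\|^2,\qquad y_r=\|D_-\Psi_r\|^2,$$
$$w_r=\lambda(D_+\Psi_{r-1},\Psi_r)=\lambda(\Psi_{r-1},D_-\Psi_r).$$
Then $x_r\geq w_r$, $y_r\geq w_r$ and $\sum_rw_r=\frac12\lambda^2$.
\end{pro}
{\bf Proof.} For $0\leq r\leq m$, set $b_r=(D_+\Psi_{r-1},D_-\Psi_{r+1})$. We claim that $b_r\leq0$. Consider the truncated spinor
$$\Phi=\Psi_{r-1}+\Psi_{r-3}+\Psi_{r-5}+\cdots.$$
By Lemma \ref{degree}, the components of $D\Phi$ have degrees $r,r-2,r-4,\dots$. Among these degrees, only $r$ can occur in $D(\Psi-\Phi)$. The components of degree $r$ of the two spinors are $D_+\Psi_{r-1}$ and $D_-\Psi_{r+1}$. Consequently
$$b_r=\big(D\Phi,D(\Psi-\Phi)\big)=\lambda^2(\Phi,\Psi)-\|D\Phi\|^2=\lambda^2\|\Phi\|^2-\|D\Phi\|^2\leq0,$$
by Rayleigh's inequality. This proves the claim.

The eigenvalue equation reads $\lambda\Psi_r=D_+\Psi_{r-1}+D_-\Psi_{r+1}$. Inserting it in the two expressions for $w_r$, we obtain $w_r=x_r+b_r\leq x_r$ and $w_r=y_r+b_{r-1}\leq y_r$. Finally, $2\sum_rw_r=\lambda(D\Psi,\Psi)=\lambda^2$.
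\fin

\noindent{\bf Proof of Theorem \ref{D}.} We normalize $\|\Psi\|=1$ and set $s_r=\min(x_r,y_r)\geq0$. By Proposition \ref{key}, $\sum_rs_r\geq\frac12\lambda^2$. We also have
$$\frac1{2r}+\frac1{2(m+1-r)}\geq\frac2{m+1},$$
with equality only for $2r=m+1$. Hence
\begin{equation}\label{sum}
\sum_{r=1}^m\Big(\frac{x_r}{2r}+\frac{y_r}{2(m+1-r)}\Big)\geq\frac2{m+1}\sum_{r=1}^ms_r\geq\frac{\lambda^2}{m+1},
\end{equation}
and \eqref{W} yields
\begin{equation}\label{int}
\frac m{m+1}\lambda^2\geq\int_M\Big(\frac S4|\Psi|^2+|\cP\Psi|^2\Big).
\end{equation}
Projecting $\cP_X\Psi$ onto $TM\cdot\Psi$ gives $|\cP\Psi|^2\geq(|T_J|^2+|Q_J|^2)|\Psi|^2$ on $M_\Psi$. This proves \eqref{AK}, and also \eqref{Kir} for $m$ odd.

From now on $S_0>0$, so $\lambda\neq0$. Each half-spinor component of $\Psi$ is mapped by $\lambda^{-1}D$ to the other. Both therefore have squared $L^2$-norm $\frac12$. By unique continuation for eigenspinors, neither vanishes on a non-empty open set.

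\medskip\noindent{\it The estimate for $m=2l$.} Let $\Psi'$ be the sum of the $\Psi_r$ with $r\equiv l+1\pmod2$, and let $\Psi''=\Psi-\Psi'$. Put
$$t=\frac{m(m+4)}{2(m^2+2m-2)},\qquad\tau=\frac{m+1}{m^2+2m-2},\qquad F(r)=\frac t{2r}+\frac{1-t}{2(m+1-r)}.$$
Note that $1-t=\frac{m^2-4}{2(m^2+2m-2)}\geq0$. We apply \eqref{W} to $\Psi'$ and to $\Psi''$, and add the results with weights $t$ and $1-t$. With congruences taken modulo $2$, this gives
\begin{align}
\frac12\Big(\lambda^2-\frac{S_0}4\Big)&\geq\sum_{r\equiv l}\Big(\frac{tx_r}{2r}+\frac{(1-t)y_r}{2(m+1-r)}\Big)+\sum_{r\not\equiv l}\Big(\frac{(1-t)x_r}{2r}+\frac{ty_r}{2(m+1-r)}\Big)\nonumber\\
&\geq\sum_{r\equiv l}F(r)s_r+\sum_{r\not\equiv l}F(m+1-r)s_r.\label{even}
\end{align}
All the arguments of $F$ here lie in $[1,m]$ and are congruent to $l$. Direct computation gives $F(l)=\tau$, and $F(l+2)=\tau$ if $m\geq4$. For $m=2$ the only argument is $l$. For $m\geq4$ the function $F$ is convex on $[1,m]$, so $F\geq\tau$ outside the open interval $(l,l+2)$. In both cases the right-hand side of \eqref{even} is at least $\frac\tau2\lambda^2$. Thus $(1-\tau)\lambda^2\geq\frac{S_0}4$, which is \eqref{Kir}.

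\medskip\noindent{\it Equality for $m=2l-1$.} In this case \eqref{sum} and \eqref{int} are equalities, $\cP\Psi=0$, and $x_r=y_r=0$ for $r\neq l$. The eigenvalue equation then shows that $\Psi=\alpha+\beta$, where $\alpha=\Psi_{l-1}$ and $\beta=\Psi_l$ satisfy $D\alpha=D_+\alpha=\lambda\beta$ and $D\beta=D_-\beta=\lambda\alpha$. The half-spinor components of $\cP\Psi=0$ are
\begin{equation}\label{KK}
\nabla_X\alpha=-kX^-\cdot\beta,\qquad\nabla_X\beta=-kX^+\cdot\alpha,\qquad k=\frac\lambda{m+1}.
\end{equation}
In particular $\nabla_X\beta\in\Sigma_l$. Differentiating $\Omega\cdot\beta=i\beta$ therefore gives $(\nabla_X\Omega)\cdot\beta=0$. On the other hand, using first $d^*\Omega=0$ and then $d\Omega=0$, we have in the Clifford algebra
\begin{align*}
\sum_je_j\cdot(\nabla_{e_j}J)X&=\sum_{j<q}\big((\nabla_{e_j}\Omega)(X,e_q)-(\nabla_{e_q}\Omega)(X,e_j)\big)\,e_j\cdot e_q\\
&=\nabla_X\Omega.
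\end{align*}
Fix a point and a vector field $X$ with $\nabla X=0$ there. At that point,
$$D(X^-\cdot\beta)=\frac i2(\nabla_X\Omega)\cdot\beta-X^-\cdot D\beta-2\nabla_{X^-}\beta=-\lambda X^-\cdot\alpha,$$
because $\nabla_{X^-}\beta=-k(X^-)^+\cdot\alpha=0$. The Ricci identity for spinors and \eqref{KK} now give
$$\frac12\mathrm{Ric}(X)\cdot\alpha=D(\nabla_X\alpha)-\nabla_X(D\alpha)=k\lambda(X^-+X^+)\cdot\alpha=k\lambda X\cdot\alpha.$$
Since $\alpha\neq0$ on a dense set, $\mathrm{Ric}=\frac{2\lambda^2}{m+1}g$. By a theorem of K. Sekigawa \cite{S}, a compact almost K\"ahler Einstein manifold of non-negative scalar curvature is K\"ahler.

\medskip\noindent{\it Equality for $m=2$.} Here $t=1$, $\Psi'=\Psi_0+\Psi_2$ and $\lambda^2=\frac{S_0}2$. The first line of \eqref{even} becomes $x_1+y_2\leq\frac12\lambda^2=w_1+w_2$. Hence $x_1=w_1$ and $y_2=w_2$. As $D_-\Psi_1=\lambda\Psi_0$ and $D_+\Psi_1=\lambda\Psi_2$, this means that $\|D\Psi_r\|^2=\lambda^2\|\Psi_r\|^2$ for $r=0,2$. For these two components, \eqref{W} reads
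$$\frac{S_0}4\|\Psi_r\|^2=\frac12\|D\Psi_r\|^2=\int_M\frac S4|\Psi_r|^2+\|\cP\Psi_r\|^2.$$
So $\cP\Psi_r=0$, and $\nabla_X\Psi_r\in\Sigma_r$. As before, we deduce that $(\nabla_X\Omega)\cdot\Psi'=0$. In a suitable orthonormal basis with $e_2=Je_1$ and $e_4=Je_3$, the anti-invariant form $\nabla_X\Omega$ equals $s(e_1\cdot e_3-e_2\cdot e_4)$ for some real $s$. Its Clifford square is $s^2\Omega\cdot\Omega$, which acts as $-4s^2$ on $\Sigma_0\oplus\Sigma_2$. Since $\Psi'\neq0$ on a dense set, $\nabla\Omega=0$.

\medskip
Finally, \eqref{Kir} is attained by $\mathbb{CP}^m$ for $m$ odd (see \cite{K86,M}), and by the product $\mathbb S^2\times\mathbb S^2$ of unit spheres, for which $\lambda^2=2$ and $S=4$.
\fin

\noindent{\bf Remark.} For $m$ odd, the limiting manifolds are thus the K\"ahler ones, which were classified by Moroianu \cite{M}: $\mathbb{CP}^m$ for $m\equiv1\pmod4$, and twistor spaces of positive quaternionic K\"ahler manifolds for $m\equiv3\pmod4$. Non-K\"ahler manifolds to which \eqref{Kir} applies are easy to find: take the product of any compact non-K\"ahler almost K\"ahler spin manifold with a small round $2$-sphere. The condition $d\Omega=0$ cannot be omitted, since the round $\mathbb S^6$ is almost Hermitian and has $\lambda^2=9<10=\frac13S$.

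\section{Case of dimensions $3$ and $7$}\label{s5}

In these two dimensions, the estimates of Sections \ref{s2} and \ref{s3} are identities. Recall that for $n=7$ the spinor bundle is the complexification of a parallel real subbundle of rank $8$, which is stable under Clifford multiplication. Each eigenvalue of $D$ therefore has a real eigenspinor. The algebraic facts used below are well known; see \cite[Sec. 4]{FK} and \cite{HR} for $n=3$, and \cite{ACFH} for $n=7$.

\begin{pro}\label{low}
Let $\Psi$ be an eigenspinor of $D^2$. Assume that $n=3$, or that $n=7$ and $\Psi$ is real. Then \eqref{main} is an equality. If $D\Psi=\lambda\Psi$, so is the first inequality in \eqref{conf}. If $D\Psi=\lambda\Psi$ and $n=3$, then moreover $\widehat Q=0$ and
$$\lambda^2=\Lambda_{\frac2{1+c}}\Big(\frac S4+|T|^2+c\,|Q|^2\Big)\quad\text{for all }c\geq0.$$
\end{pro}
{\bf Proof.} The bundle in which $\psi$ takes its values has real rank $n+1$, so the orthogonal complement of $\psi$ in it is $TM\cdot\psi$. Both $\nabla_X\psi$ and $\chi_X$ lie in this complement. Hence $N=0$ and $\chi^\perp=0$, which gives the first two assertions.

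Now let $n=3$ and $D\Psi=\lambda\Psi$. The Clifford contraction of \eqref{confeq} is
$$D\psi=(\tr\,T)\psi-\sum_{i,j}\widehat Q(e_i,e_j)\,e_i\cdot e_j\cdot\psi-\theta\cdot\psi.$$
Since $\tr\,T=\lambda$ and $D\psi=\lambda\psi-\theta\cdot\psi$, the $2$-form $\widehat Q$ annihilates $\psi$. In dimension $3$ a non-zero $2$-form is decomposable and acts invertibly, so $\widehat Q=0$. It follows that $|Q|^2=\frac14|B|^2=\frac14|\chi|^2=\frac12|\theta|^2$. Lemma \ref{ground} then applies with $\kappa=\frac{1-c}2$, $W=|T|^2+c|Q|^2$ and $R=0$.
\fin

\section{Case of torus bundles}\label{s6}

We end with the examples that prove the optimality statements. They all use harmonic spinors, so $\lambda=0$ is the first eigenvalue. Let $n\geq3$ and consider on $\R\times\R^{n-1}$ the metric
$$g=dt^2+\sum_{j=1}^{n-1}e^{2h_j(t)}dx_j^2,$$
with the orthonormal frame $e_j=e^{-h_j}\partial_{x_j}$, $e_n=\nu=\partial_t$. Let $M$ be a compact quotient to which this frame descends, with the spin structure defined by the frame. The only non-zero covariant derivatives of the frame are $\nabla_{e_j}\nu=h_j'e_j$ and $\nabla_{e_j}e_j=-h_j'\nu$. A unit spinor $\psi$ with constant components therefore satisfies
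$$\nabla_\nu\psi=0,\qquad\nabla_{e_j}\psi=-\frac12h_j'\,e_j\cdot\nu\cdot\psi,\qquad D\psi=\frac12\sum_jh_j'\,\nu\cdot\psi.$$
In each example the function $f=\exp(-\frac12\sum_jh_j)$ is defined on $M$. Then $\Psi=f\psi$ is a harmonic spinor without zeros, and $\theta=-\frac12\sum_jh_j'\,\nu$.

Let $p$ be as in Section \ref{s3}. The elements $e_{2k-1}\cdot e_{2k}\cdot\nu$, for $1\leq k\leq p/2$, are commuting involutions. We choose $\psi$ to be a common eigenvector, with eigenvalues $\epsilon_k=\pm1$. Then
$$e_{2k-1}\cdot\nu\cdot\psi=\epsilon_ke_{2k}\cdot\psi,\qquad e_{2k}\cdot\nu\cdot\psi=-\epsilon_ke_{2k-1}\cdot\psi.$$
If $n$ is even, these relations and the skew-symmetry of $\langle X\cdot\nu\cdot\psi,Y\cdot\psi\rangle$ in $X,Y$ show that $e_{n-1}\cdot\nu\cdot\psi$ is orthogonal to $TM\cdot\psi$. Setting $\delta=n-1-p\in\{0,1\}$, we conclude that $E(e_j)=0$ for $j>p$ and
\begin{equation}\label{torus}
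E(e_{2k-1})=\frac{\epsilon_k}2h_{2k-1}'e_{2k},\quad E(e_{2k})=-\frac{\epsilon_k}2h_{2k}'e_{2k-1},\quad|N|^2=\frac\delta4(h_{n-1}')^2.
\end{equation}

We shall use the following observation. Let $a>0$, let $V$ be smooth on $M$, and suppose that $a\Delta u+Vu=0$ for some positive non-constant function $u$. Then
\begin{equation}\label{strict}
\Lambda_{a'}(V)>\Lambda_a(V)=0\quad\text{for all }a'>a.
\end{equation}
Indeed, $V$ is not constant, so the normalized first eigenfunction $v$ of $a'\Delta+V$ is not constant, and $\Lambda_{a'}(V)\geq\Lambda_a(V)+(a'-a)\int_M|dv|^2$.

\medskip\noindent{\bf Example 1.} Let $M$ be the torus $\R^n/2\pi\mathbb Z^n$, let $h$ be a non-constant $2\pi$-periodic function, and fix $c\in[0,1]$. Take $h_1=\dots=h_p=h$ and, if $n$ is even, $h_{n-1}=(1-c)h$. Put $q=p+\delta(1-c)$, so that $\kappa_n(c)=(1-c)/q$. By \eqref{torus},
$$T=0,\quad|Q|^2=\frac p4(h')^2,\quad|N|^2=\frac\delta4(1-c)^2(h')^2,\quad|\theta|^2=\frac{q^2}4(h')^2.$$
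Thus $(1-c)|Q|^2+|N|^2=\kappa_n(c)|\theta|^2$, and Proposition \ref{kato} is an equality at every point. Since $f$ is not constant, \eqref{u} and \eqref{strict} give
$$\Lambda_{a_n(c)}\Big(\frac S4+c|Q|^2\Big)=0=\lambda^2,\qquad\Lambda_a\Big(\frac S4+c|Q|^2\Big)>\lambda^2\quad\text{for }a>a_n(c).$$
Habib's inequality \eqref{Hab} is strict here, because $|\Psi|$ is not constant. If $n$ is even and $c>0$, then \eqref{FK} is strict as well. Indeed, the $h_j'$ are not all equal, so $|\nabla\psi|^2-\frac1{n-1}|\theta|^2$ does not vanish identically, and Lemma \ref{ground} gives $\Lambda_{a_n(0)}(\frac S4)<0$.
\fin

\noindent{\bf Example 2.} On the same torus, take $h_1=\cos t$, $h_2=\sin t$, and $h_j=0$ for $j>2$. Then $N=0$ and $|T|^2+|Q|^2=\frac14$. Equation \eqref{u} becomes $\Delta f+(\frac S4+\frac14)f=0$, and \eqref{strict} gives
$$\frac{\mu_1}4+\inf_M\big(|T|^2+|Q|^2\big)=\Lambda_{\frac{n-1}{n-2}}\Big(\frac S4+\frac14\Big)>0=\lambda^2.$$
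So $\widehat Q$ cannot be replaced with $Q$ in either of the bounds \eqref{conf}.
\fin

\noindent{\bf Example 3.} Let $n\geq5$, and let $e^{\pm\ell}$ be the eigenvalues of the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The matrix $L=\mathrm{diag}(e^{-\ell},e^{-\ell},e^\ell,e^\ell,1,\dots,1)$ is conjugate to an element of $\mathrm{SL}_{n-1}(\mathbb Z)$, so it preserves a lattice $\Gamma\subset\R^{n-1}$. Let $M$ be the quotient of $\R\times(\R^{n-1}/\Gamma)$ by $(t,x)\mapsto(t+\ell,Lx)$. For an $\ell$-periodic function $h$, take
$$h_1=h_2=h+t,\qquad h_3=h_4=h-t,\qquad h_j=h\quad\text{for }j>4.$$
The frame and the function $f$ descend to $M$, and $T=0$ by \eqref{torus}. The $1$-form $\phi=\nabla\psi-\frac1{n-1}\chi$ satisfies $\phi_{e_j}=\pm\frac12e_j\cdot\nu\cdot\psi\in TM\cdot\psi$ for $j\leq4$, and $\phi_{e_j}=0$ otherwise. Hence \eqref{confeq} holds and $|\widehat Q|^2=1$. Both inequalities in \eqref{conf} are then equalities:
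$$\lambda^2=0=\frac{\mu_1}4+1.$$
In comparison, the best bound given by \eqref{FK} is $-1$, and \eqref{Hab} is strict as soon as $h$ is not constant. For $h=0$ we have $f=1$ and $Q=\widehat Q$, and \eqref{u} gives $S=-4$.
\fin

\noindent{\bf End of the proofs of Theorems \ref{A} and \ref{B}.} For a Killing spinor on the round sphere, $Q=0$ and $\frac S4+b|T|^2$ is the constant $\lambda^2+(b-1)\frac{\lambda^2}n$. Hence \eqref{family} requires $b\leq1$. Example 1, where $T=0$, shows that it requires $a\leq a_n(c)$. For $n\geq5$, Example 3 with $h=0$ gives $\frac S4+b|T|^2+c|Q|^2=c-1$, so \eqref{family} fails for $c>1$. This completes the proof of Theorem \ref{B}.

Since $a_n(1)=1$, the coefficients of $\Delta$ and $|T|^2$ in \eqref{main} are optimal. For that of $|Q|^2$, take Example 1 with $c=1$ and let $c'>1$. The normalized first eigenfunction $v$ of $\Delta+\frac S4+c'|Q|^2$ has no zeros, and therefore
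$$\Lambda_1\Big(\frac S4+c'|Q|^2\Big)\geq\Lambda_1\Big(\frac S4+|Q|^2\Big)+(c'-1)\int_M|Q|^2v^2>0=\lambda^2.$$
This completes the proof of Theorem \ref{A}.
\fin

\end{document}
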